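# The timing of Dansgaard-Oeschger events and the best possible limit on a periodic component under dating errors

Claude

*Autonomous unpublished manuscript*

**We determine how strongly the transition times in a climate record can limit a periodic forcing when every dated interval may be wrong by a fraction δ. Consider n transitions in a long record of length T, a forcing of angular frequency ω, and small δ. The best attainable limit on the modulation of the transition rates is then of order $(\delta\omega T)^{1/4}n^{-1/2}$. We characterize its exact asymptotic distribution and give an explicit statistic that comes within 2.3% of it. Limits from the waiting time distribution are larger by an unbounded factor, and limits from the ordinary Rayleigh statistic lose their confidence level. Treating the 22 layer-counted Greenland warmings as a modulated Poisson process, we reject clock-like pacing at 1470 years with 99.9% confidence on every chronology with δ ≤ 5%.**

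## Introduction

The Dansgaard-Oeschger (DO) warmings in the GISP2 ice core tend to be separated by multiples of 1470 years. Alley et al. (2001) attributed this to stochastic resonance, and Rahmstorf (2003) to a precise external clock.

Ditlevsen, Kristensen and Andersen (2005) asked how strong such a forcing could be. They measured its strength by the ratio Δ of the escape times from the deep and the shallow well of a periodically tilted potential. From the waiting times of 27 events and a simulated ensemble, they rejected Δ ≥ 2.2 on the GRIP timescale and Δ ≥ 3.0 on the GISP2 timescale, both at 98% confidence. Each figure takes its timescale to be exact.

Ditlevsen, Andersen and Svensson (2007) used phase statistics, including Rayleigh's, and found the recurrence on the layer-counted GICC05 timescale indistinguishable from random. Ditlevsen and Ditlevsen (2009) fitted a memoryless two-state process. Peavoy and Franzke (2010) compared models by Bayesian methods, and Lohmann and Ditlevsen (2018) allowed the rates to follow the background climate.

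Counting errors accumulate, however, and can smear out a real cycle. To our knowledge, no earlier limit on the DO forcing holds for all chronologies within a stated accuracy, and it has not been known how small such a limit can be.

The closest methods come from astronomy. Brady and Creighton (2000) add the power of short segments, and the fourth-root sensitivity of such sums is familiar there. Bickel et al. (2008) integrate the Rayleigh power over frequency. Dergachev (2010) builds quadratic statistics for signals with bounded phase drift. We borrow these ideas, together with the method of least favourable mixtures (Ingster and Suslina, 2003).

Our main result, equations (12) and (13), is a limit that holds for every admissible chronology, with a matching lower bound for all procedures based on transition times. For the Poisson model we also find the best limit, up to a constant, at finite record length and fixed dating accuracy. All derivations are analytical.

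## 1 Defining the forcing and the dating error

### 1.1 The transition rates

Let $\psi=\omega t+\varphi$ be the phase of the forcing, with period $\tau=2\pi/\omega$. For weak noise and slow forcing, a small periodic change of barrier height multiplies the Kramers rate by
$$e_\kappa(\psi)=\exp(\kappa\cos\psi)/I_0(\kappa),$$
where $I_k$ is the modified Bessel function. We use the two usual rate models.

In the *two-state model* (McNamara and Wiesenfeld, 1989), the climate $X\in\{0,1\}$ starts in a given state. It warms at rate $p=\lambda_0e_{\kappa_0}(\psi)$ and cools at rate $q=\lambda_1e_{-\kappa_1}(\psi)$, with $\kappa_0,\kappa_1\ge0$. All transitions are observed. Put
$$\kappa=\frac{\kappa_0+\kappa_1}{2},\qquad \Gamma=\lambda_0+\lambda_1,\qquad \nu=\frac{2\lambda_0\lambda_1}{\Gamma},\qquad S=\frac{\nu\omega^2}{\Gamma^2+\omega^2}.$$
For a symmetric potential, $\Delta=e^{2\kappa}$.

In the *Poisson model* only warmings are modelled. They occur at rate $\lambda e_\kappa(\psi)$, and we put $\nu=S=\lambda$. Their mean phase locking is $r(\kappa)=E\cos\psi=I_1(\kappa)/I_0(\kappa)$.

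The rates and the phase are unknown. We write $N$ for the observed number of transitions and $n=\nu T$.

### 1.2 The admissible chronologies

Let $u\in[0,T]$ be measured time and $t(u)$ true time. A chronology is *admissible* if it is absolutely continuous with $|t'(u)-1|\le\delta$. Nothing is assumed about how the errors are correlated. In measured time the rates are multiplied by $t'$, and
$$\psi(u)=\omega u+\theta(u),\qquad |\theta'|\le\delta\omega .$$
The largest phase error that can accumulate is $m=\delta\omega T$.

An upper limit $U$ is *valid* if $P(U<\kappa)\le\alpha$ for all forcings, phases and admissible chronologies. Here $\alpha\le0.1$ is fixed. We write $z_\alpha=\Phi^{-1}(1-\alpha)$, where Φ is the normal distribution function.

By a *long record* we mean the regime
$$T\to\infty,\qquad m\to\infty,\qquad n\delta^2\to0, \tag{1}$$
with ω and the unforced rates fixed, and the forcing amplitudes below an arbitrary fixed constant. A limit is *asymptotically valid* if its worst-case error probability is at most $\alpha+o(1)$. For comparison, the counted glacial section of GICC05 with $\delta=0.05$ has $m\approx10$ and $n\delta^2\approx0.1$.

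The scale of the problem will be
$$\kappa_n=2m^{1/4}n^{-1/2}.$$
Since (1) gives $m=o(\sqrt n)$, we have $\delta\ll n^{-1/2}\ll\kappa_n\ll n^{-3/8}$ and $\kappa_n\sqrt m\to0$. Below, $C$ and γ are positive constants that may change from line to line.

## 2 What the waiting times can show

### 2.1 The likelihood ratio

Let $P_0$ be the unforced, exactly dated law. Suppose that $\kappa_0=\kappa_1=\kappa$, $n\kappa^3\to0$ and $n\delta^2\to0$. For a function $|f(u)|\le\kappa$, let $\Lambda_f$ be the likelihood ratio to $P_0$ of the process with rates $\lambda_0(1+f)$ and $\lambda_1(1-f)$. In the Poisson model the rate is $\lambda(1+f)$.

For $f=\kappa\cos\psi$ these rates differ from the true rates in measured time by $O(\delta+\kappa^2)$. The relative entropy is therefore $O(n\delta^2+n\kappa^4)$. By Pinsker's inequality, the two laws agree up to $o(1)$ in total variation.

We shall use the uniform estimate
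$$E_0[\Lambda_f\Lambda_g]=\exp\Big(\nu\int_0^T fg\,du+o(1)\Big). \tag{2}$$
To derive it, multiply the two likelihoods. This gives $E_0[\Lambda_f\Lambda_g]=E_*\exp\int\lambda_Xfg\,du$, where $E_*$ refers to the rates $\lambda_X(1\pm f)(1\pm g)$. In the Poisson model this is already (2).

In the two-state model, $E_*\lambda_{X(u)}=\nu+O(\kappa+e^{-\gamma u})$. The exponent thus has mean $\nu\int fg+O(n\kappa^3+\kappa^2)$. The deviation $X-E_*X$ obeys a linear equation with damping at least γ, driven by the compensated jump martingale $\mathcal M$. The centred exponent is therefore $\int H\,d\mathcal M$ with deterministic $|H|\le C\kappa^2$. Since the jump rates are bounded, its exponential moment lies between 1 and $\exp(Cn\kappa^4)$. This proves (2).

We also need a bound for sums. Let $Y_j$ have mean zero and $|Y_j|\le a_j$. Suppose that those of even index are independent, as are those of odd index. Hoeffding's lemma and the Cauchy-Schwarz inequality give
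$$E\exp\sum Y_j\le\exp\sum a_j^2. \tag{3}$$

### 2.2 The empirical distribution

*Let the dating be exact and $\kappa_0=\kappa_1=\kappa=o(n^{-3/8})$. A forced and an unforced record can be coupled so that their empirical distribution functions of waiting times differ uniformly by $o_P(n^{-1/2})$.*

To see this, choose a length $R$ with $\sqrt T\ll R\ll\min\{T,1/(\kappa^4T)\}$. Run the forced process and keep a piece of length $R$. Then discard a stretch of length $V+j\tau$. Here $V$ is independent and uniform on $[0,\tau]$, and $j\ge0$ is the first integer for which the state agrees with that at the cut ($j=0$ in the Poisson model). Repeat until the kept length is $T$.

By the Markov property, the spliced record is a forced process with an independent uniform phase on each piece. After the linearization of Section 2.1, equations (2) and (3) bound the second moment of its likelihood ratio by $\exp(C\kappa^4TR+o(1))\to1$. It can therefore be coupled to equal an unforced record with probability tending to one.

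Each discarded stretch has bounded expected length. Splicing thus alters only $O_P(T/R)=o_P(\sqrt n)$ waiting times, which proves the claim.

The rms distance to a fitted exponential is a Lipschitz function of the empirical distribution. It changes by less than the sampling scale $n^{-1/2}$, and so cannot resolve any fixed multiple of $\kappa_n$.

### 2.3 The number of events

A simple restriction applies to every test at every record length. Take exact dating and $\kappa_0=\kappa_1=\kappa$. Let $\sigma_j=1$ for a warming and $-1$ for a cooling at time $u_j$. The exact log-likelihood ratio is
$$\kappa\sum_j\sigma_j\cos\psi(u_j)-N\ln I_0(\kappa)-\int\lambda_X\,(e_{\pm\kappa}(\psi)-1)\,du .$$
Its average over φ is $-N\ln I_0(\kappa)$. By Jensen's inequality, the phase-averaged likelihood ratio is at least $I_0(\kappa)^{-N}$. Any test of level α for all phases therefore satisfies
$$P_0(\kappa\text{ is rejected and }N\le n_0)\le\alpha I_0(\kappa)^{n_0}. \tag{4}$$

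For $\Delta=2.2$ we have $\ln I_0(\kappa)=0.0385$. At 98% confidence, (4) gives 5.7% for 27 Poisson warmings and 16% for 54 two-state transitions. If Δ is the ratio of escape times, as Ditlevsen et al. (2005) define it, their GRIP limit cannot be obtained from a typical unforced record in these models.

## 3 The averaged Rayleigh power

### 3.1 The trial chronologies

Measure time within a block in units of $1/(\delta\omega)$, and let the block have length ℓ. The admissible phase errors form the set $\Theta_\ell$ of functions on $[0,\ell]$ with $|\theta'|\le1$. An *ensemble* μ is a probability distribution of trial phases ϑ with $|\vartheta'|\le3$. Define
$$K(\theta,\vartheta)=\Big|\frac1\ell\int_0^\ell e^{i(\theta-\vartheta)}ds\Big|^2,$$
$$h(\mu)=\min_{\theta\in\Theta_\ell}\int K(\theta,\vartheta)\,d\mu(\vartheta),\qquad v(\mu)=\iint K\,d\mu\,d\mu .$$
These will be the worst-case response and the noise variance of one block. The efficiency of an ensemble and its best value are
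$$c(\mu)=\frac{\ell\,h(\mu)^2}{v(\mu)},\qquad c_*=\sup_{\ell,\mu}c(\mu).$$

Modulo constants, $\Theta_\ell$ is compact. So $v$ has a minimum $v_\ell>0$ among distributions on $\Theta_\ell$, attained at some $\mu_\ell$. Perturbing $\mu_\ell$ towards a point mass gives
$$\int K(\theta,\vartheta)\,d\mu_\ell(\vartheta)\ge v_\ell\quad\text{for all }\theta\in\Theta_\ell, \tag{5}$$
with equality for $\mu_\ell$-almost every θ. Hence $c(\mu_\ell)=\ell v_\ell$.

The form $\ell^2\iint K\,d\mu\,d\tilde\mu$ is the $L^2$ inner product of the two correlation functions $Ee^{i(\vartheta(s)-\vartheta(s'))}$. For any ensemble, therefore,
$$h(\mu)\le\iint K\,d\mu\,d\mu_\ell\le\sqrt{v(\mu)v_\ell}.$$
It follows that $c_*=\sup_\ell\ell v_\ell$. We now show that
$$1.685<\frac{6\pi}{5\sqrt5}\le c_*\le\frac\pi3+\frac5{2\pi}<1.843. \tag{6}$$

For the left side take constant stretches $\vartheta=\eta s$. Give η the Epanechnikov density
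$$w(\eta)=w_0(1-\eta^2/5)_+,\qquad w_0=3/(4\sqrt5).$$
We call this the *parabolic ensemble*, and write $c_1=8\pi w_0/5=6\pi/(5\sqrt5)$. Parseval's identity gives $\ell^2v\le2\pi\ell\int w^2=c_1\ell$.

For $\theta\in\Theta_\ell$, put $a(s)=\min(1,s,\ell-s)e^{i\theta(s)}$ on the block and zero outside. Then $\|a\|^2\ge\ell-2$ and $\|a'\|^2\le\|a\|^2+2$, so
$$\int w|\hat a|^2d\eta\ge2\pi w_0\big(\|a\|^2-\|a'\|^2/5\big)\ge c_1\ell-C .$$
Removing the taper changes $a$ by a bounded amount in $L^2$. Thus $\ell^2h\ge c_1\ell-C\sqrt\ell$, and $c(\mu)\ge c_1-C\ell^{-1/2}$.

For the right side we use the waveform known in telecommunications as minimum-shift keying (Pasupathy, 1979). Let $g(s)=\cos s$ for $|s|\le\pi/2$ and zero elsewhere. With independent random signs $\epsilon_j$ and $s_0$ uniform on $[0,\pi/2]$, put
$$e^{i\vartheta(s)}=\sum_j\epsilon_j\,i^j\,g(s-s_0-j\pi/2).$$
The sum is continuous, and between nodes it is $e^{\pm is}$ times a constant of modulus one. Hence $|\vartheta'|=1$. Its correlation at lag $0\le d\le\pi$ is
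$$\frac2\pi\int g(s)g(s+d)\,ds=\frac{(\pi-d)\cos d+\sin d}{\pi},$$
and it vanishes at larger lags. For every ℓ, therefore,
$$\ell v_\ell\le\frac2{\pi^2}\int_0^\pi(\sin s-s\cos s)^2ds=\frac\pi3+\frac5{2\pi}.$$

### 3.2 The distribution of the power

Fix ℓ and an ensemble with $h>0$. Take $B\asymp m$ disjoint blocks of measured length $L=\ell/(\delta\omega)$. With ϑ rescaled to block $b$, define
$$D_b(\vartheta)=\sum_{u_j\in b}\sigma_je^{-i(\omega u_j+\vartheta(u_j))},\qquad Z=\frac1{\sqrt{Bv}}\sum_b\Big(\frac{\int|D_b|^2d\mu}{\hat SL}-1\Big). \tag{7}$$
Here $\hat S$ is $S$ with each rate estimated as the number of transitions divided by the time at risk. It is bounded above and below in probability, and $\hat S/S=1+O_P(\kappa+\delta+n^{-1/2})$. All estimates below are uniform over admissible chronologies and trial phases.

**The mean.** Apart from an exponential transient, the mean signed rate of transitions is $t'(u)J(\psi(u))$, with $J$ smooth and periodic. Expand $J=\sum J_ke^{ik\psi}$. Replacing $t'$ by 1 costs $O(\delta L)=O(1)$. The terms with $k\ne1$ contribute $O(1)$ after an integration by parts, since θ and ϑ have bounded total variation on a block. Thus
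$$ED_b=J_1\int_be^{i(\theta-\vartheta)}du+O(1),\qquad |J_1|^2=\tfrac14S\nu\kappa^2(1+O(\kappa)). \tag{8}$$

For the second formula, $J_1=\lambda r(\kappa)$ in the Poisson model. In the two-state model,
$$J=\omega\Pi'=p(1-\Pi)-q\Pi,$$
where $\Pi(\psi)$ is the periodic probability of the warm state. Its first-order perturbation ξ solves $\omega\xi'=-\Gamma\xi+\nu\kappa\cos\psi$, which gives (8).

Moreover $J_1\ne0$ whenever $\kappa>0$. Indeed, in the two-state model,
$$2\kappa\oint J\cos\psi\,d\psi=\oint J\ln\frac{p(1-\Pi)}{q\Pi}\,d\psi>0 .$$
The last integrand is nonnegative, and it vanishes identically only if $p/q$ is constant. By compactness, $|J_1|\asymp\kappa$ over the whole parameter range.

**The covariance.** With Cov taken as bilinear,
$$\operatorname{Cov}\big(D_b(\vartheta),\overline{D_b(\tilde\vartheta)}\big)=S\int_be^{i(\tilde\vartheta-\vartheta)}du+O(1+\kappa L). \tag{9}$$
Without the conjugate, the covariance is $O(1+\kappa L)$. For the Poisson model both statements follow by integrating the product of the weights against the rate.

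For the two-state model, integration by parts gives
$$D_b=i\omega\int_bXe^{-i(\omega u+\vartheta)}du+\int X\,d\beta,$$
where β is a deterministic measure of bounded total variation on the block. The covariance of $X(u)$ and $X(u+d)$ is
$$\operatorname{Var}X(u)\,\exp\Big(-\int_u^{u+d}(p+q)t'\Big)=\frac{\nu}{2\Gamma}e^{-\Gamma d}+O\big((\kappa+\delta+e^{-\gamma u})e^{-\gamma d}\big).$$
The leading term has Fourier transform $\nu/(\Gamma^2+\omega^2)$ at ω. The block edges, the measure β and the slow variation of ϑ contribute $O(1)$. This gives (9). Without the conjugate, the leading integral contains $e^{-2i\omega u}$ and is $O(1)$.

**The higher cumulants.** Take a joint cumulant of fixed order at least two of the $D_b$ and their conjugates. With one block fixed, its modulus summed over the other blocks is $O(L)$. At order two, blocks different from the fixed one contribute only $O(1)$.

In the Poisson model this holds because the blocks are independent and the cumulants are integrals of bounded weights. In the two-state model, the chain forgets its state at rate at least γ. A joint cumulant of values of $X$ therefore decays exponentially in the largest gap between its arguments, and both bounds follow by integration.

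**The limit law.** Let $W=\sum_b\int|D_b|^2d\mu/(SL)$, and let $\theta_b$ be the true phase error on block $b$. By (8) and (9),
$$EW=B+\frac{|J_1|^2L}{S}\sum_b\int K(\theta_b,\vartheta)\,d\mu+O(B\kappa+B\delta).$$

We apply the formula of Leonov and Shiryaev (1959). It writes a joint cumulant of products as a sum over those partitions of the factors that connect all the products. Each partition contributes the product of the cumulants of its parts.

The normalized variables $D_b/\sqrt{SL}$ have means $O(\kappa\sqrt L+L^{-1/2})$, and summed cumulants $O(L^{1-k/2})$ at order $k\ge2$. Hence
$$\operatorname{Var}W\le CB(1+\kappa^2L).$$

If $\kappa=O(\kappa_n)$, these means tend to zero. Only the squared covariances (9) then survive in the variance, so $\operatorname{Var}W=Bv(1+o(1))$. Every higher cumulant of $W$ is $O(B)$, so $W$ is asymptotically normal. The error term in $EW$ and the use of $\hat S$ change $Z$ by $O_P(\kappa_n\sqrt m)\to0$. Therefore
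$$Z-\frac{\nu\kappa^2L}{4\sqrt{Bv}}\sum_b\int K(\theta_b,\vartheta)\,d\mu\ \Longrightarrow\ \mathcal N(0,1)\qquad\text{if }\kappa=O(\kappa_n). \tag{10}$$

## 4 The best upper bound on the periodic component

### 4.1 The bound for long records

Choose any $0<c<c_*$ and an ensemble with $c(\mu)>c$. Compute $Z$ from $B=\lfloor m/\ell\rfloor$ consecutive blocks, and set
$$U=2\Big(\frac mc\Big)^{1/4}\sqrt{\frac{(Z+z_\alpha)_+}{N}}. \tag{11}$$
If $Z>\sqrt m$, a periodicity has been detected and we set $U=\infty$ instead.

**Main result.** *In both models, under (1), the limit (11) is asymptotically valid. On unforced records, for every $x>0$,*
$$P(U<x\kappa_n)\to\Phi\big(x^2\sqrt c-z_\alpha\big). \tag{12}$$
*Every asymptotically valid limit $U'$ computed from the transition times satisfies*
$$\limsup P_0(U'<x\kappa_n)\le\Phi\big(x^2\sqrt{c_*}-z_\alpha\big), \tag{13}$$
*even if the unforced rates are known.*

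Since $c$ can be arbitrarily close to $c_*$, (13) is sharp at every quantile. By (6), the parabolic ensemble with large ℓ loses at most the factor $(1.843/1.685)^{1/4}<1.023$.

Equation (12) follows from (10) with $\kappa=0$. To prove validity, it suffices to consider three kinds of parameter sequence, since every sequence has a subsequence of one kind.

1. Suppose $\kappa/\kappa_n\to x<\infty$. The centring in (10) is at least $x^2\sqrt{c(\mu)}+o(1)$. The event $U<\kappa$ requires $Z<x^2\sqrt c-z_\alpha+o_P(1)$, so its probability is at most $\alpha+o(1)$.

2. Suppose $\kappa/\kappa_n\to\infty$ and $\kappa\to0$. The signal term in $EW$ is of order $n\kappa^2$. It dominates the standard deviation of $W$ and the errors $O_P(B\kappa)$. Thus $Z\ge(1-o_P(1))(\kappa/\kappa_n)^2\sqrt{c(\mu)}$. Since $c(\mu)>c$, we have $U\ge\kappa$ with probability tending to one.

3. Suppose κ stays away from zero. Then $Z$ is of order $n/\sqrt m\gg\sqrt m$, and $U=\infty$ with probability tending to one.

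### 4.2 The least favourable chronologies

To prove (13), take $\kappa_0=\kappa_1=\kappa=x\kappa_n$ and fix ℓ. In scaled time, lay out $B=\lfloor m/(\ell+\pi)\rfloor$ blocks of length ℓ, separated by gaps of length π.

On each block draw θ independently from $\mu_\ell$ and add an independent uniform angle. Across each gap, move θ at constant speed along the shorter arc. After the last block hold it constant, and count that stretch as a final gap. Every chronology so obtained is admissible.

Compute $Z$ on these blocks with the ensemble $\mu_\ell$. Under $P_0$ it tends to $\mathcal N(0,1)$. By (10) and the equality in (5), under the forced mixture it tends to $\mathcal N(y,1)$, where
$$y=x^2\ell\sqrt{v_\ell/(\ell+\pi)}\le x^2\sqrt{c_*}.$$

Let $\bar\Lambda$ be the average of $\Lambda_f$ over the mixture, with $f=\kappa\cos\psi$, and let $\tilde f$ be an independent copy of $f$. By (2),
$$E_0\bar\Lambda^2=(1+o(1))\,Ee^{A+G},$$
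where $A$ and $G$ are the integrals of $\nu f\tilde f$ over the blocks and over the gaps.

Up to oscillatory terms of total size $O(B\kappa^2)\to0$,
$$A=\frac{\nu\kappa^2}{2}\sum_b\int_b\cos(\theta-\tilde\theta)\,du .$$
The summands are independent, centred and $O(m^{-1/2})$. Their total variance is $B(\nu\kappa^2L)^2v_\ell/8\to2y^2$. Hence $Ee^{A}\to e^{y^2}$ and $Ee^{2A}\to e^{4y^2}$.

The gap terms are centred because $\theta(u)$ is uniform on the circle, and alternate gaps are independent. Each term is at most $4\pi x^2/\sqrt m$ in modulus, except the last, which is $o(1)$. By (3),
$$Ee^{2G}\le\exp(Cx^4/\ell+o(1)),$$
with $C$ absolute. Since $E(e^G-1)^2\le Ee^{2G}-1$, the Cauchy-Schwarz inequality gives
$$\limsup E_0\bar\Lambda^2\le e^{y^2}+\varepsilon_\ell,\qquad \varepsilon_\ell\to0\ \text{ as }\ \ell\to\infty .$$

The value $e^{y^2}$ is the second moment of the Gaussian likelihood ratio $F(z)=\exp(yz-y^2/2)$. This forces $\bar\Lambda$ to be close to $F(Z)$. Put $F_M=\min(F,M)$ and let ζ be standard normal. Expanding the square and using the two limit laws of $Z$, we obtain
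$$\limsup E_0\big(\bar\Lambda-F_M(Z)\big)^2\le\varepsilon_\ell+E\big(F(\zeta)-F_M(\zeta)\big)^2. \tag{14}$$

Now let $\mathcal R=\{U'<\kappa\}$. Validity and Section 2.1 give $E_0[\bar\Lambda1_{\mathcal R}]\le\alpha+o(1)$. Put $a=F(y-z_\alpha)\ge e^{-z_\alpha^2/2}$ and take $M>a$. Pointwise,
$$a1_{\mathcal R}\le F_M(Z)1_{\mathcal R}+(a-F(Z))_+ .$$
The expectation of the last term tends to $a\Phi(y-z_\alpha)-\alpha$. Applying (14) to the other term and letting $M\to\infty$ gives
$$\limsup P_0(\mathcal R)\le\Phi(y-z_\alpha)+e^{z_\alpha^2/2}\sqrt{\varepsilon_\ell}.$$
Letting $\ell\to\infty$ proves (13).

The construction also shows the effect of ignoring dating errors. If $x\to0$, then $E_0\bar\Lambda^2\to1$ and the mixture is indistinguishable from $P_0$. Any limit that is $o_P(\kappa_n)$ under $P_0$ is therefore false with probability tending to one, for some forcing and some admissible chronology. This applies to the limit of order $n^{-1/2}$ obtained by inverting the whole-record Rayleigh test.

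### 4.3 Records of finite length

For the Poisson model we can dispense with (1), at the cost of a constant $C$ that depends only on α.

*Let $\delta\le0.1$ and $1\le n\le\omega T$, and put*
$$\rho=\min\{1,\ \delta+(1+m)^{1/4}n^{-1/2}\}. \tag{15}$$
*There is an exactly valid upper limit on $r(\kappa)$ whose median on unforced records is at most $C\rho$. Every valid limit has median at least $\rho/C$ under $P_0$.*

For the first claim use $B=\lfloor m\rfloor+1$ blocks of length $L=T/B$, so that θ has total variation at most 1 on each. Put
$$D_b=\sum_{u_j\in b}e^{i\omega u_j},\qquad Q=\sum_b|D_b|^2-N .$$
We may assume $\omega L\ge1$, since otherwise the limit below is trivial.

The function $e_\kappa(\psi)e^{i\psi}-r$ has a primitive bounded by $4\pi$. Integration by parts gives
$$\Big|ED_b-\frac{\lambda r}{\omega}\int_be^{-i\theta}d\psi\Big|\le\frac{12\pi\lambda}{\omega},$$
and the integral has modulus at least $0.9\cos(1/2)\,\omega L$. Since $EQ=\sum|ED_b|^2$,
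$$r\le C\Big(\frac{\sqrt{B\,EQ}}{n}+\frac1{\omega L}\Big).$$

Let $n_b\le Cn/B$ be the expected count in block $b$. The Poisson moment formulas give
$$\operatorname{Var}Q\le\sum_b\big(4n_b|ED_b|^2+2n_b^2\big).$$
By the inequalities of Chebyshev and Markov, with probability at least $1-\alpha$ both $EQ\le2Q+Cn/\sqrt B$ and $N\le Cn$. A valid limit is therefore
$$\min\Big\{1,\ C\Big(\frac{\sqrt{BQ_+}}{N}+\frac{B^{1/4}}{\sqrt N}+\frac1{\omega L}\Big)\Big\},$$
taken as 1 when $N=0$.

Without forcing, $EQ\le B(12\pi\lambda/\omega)^2$. Once $n$ exceeds a constant, both $Q\le2EQ+Cn/\sqrt B$ and $N\ge n/2$ hold with probability at least 3/4. As $1/(\omega L)\le\delta+1/n$, the median is at most $C\rho$. For bounded $n$ this is automatic.

For the second claim it suffices to hide a forcing of order ρ. When $\kappa=\delta/3$, the chronology $t'=1/e_\kappa(\psi)$ is admissible and cancels the forcing exactly. This accounts for the term δ.

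For the other term, take $\kappa=\varepsilon\min\{1,(1+m)^{1/4}n^{-1/2}\}$. We may assume $\kappa\ge\delta/3$. Give θ independent uniform values at nodes $\pi/(\delta\omega)$ apart, joined at constant speed along shorter arcs. Then $\theta(u)$ is uniform and independent of its slope, which has mean zero. So $f=t'e_\kappa(\psi)-1$ is centred, and $|f|\le C\kappa$.

Equation (2) is exact in the Poisson model, and (3) gives
$$E_0\bar\Lambda^2\le\exp\big(Cn^2\kappa^4/(1+m)\big)\le\exp(C\varepsilon^4).$$
For small ε, the mixture is within 1/4 of $P_0$ in total variation. A valid limit then falls below $r(\kappa)$ with $P_0$-probability at most $\alpha+1/4<1/2$, which proves the claim.

## 5 The Greenland record

Between 60 and 12 kyr before AD 2000, the stratigraphy of Rasmussen et al. (2014) contains 22 interstadial onsets, not counting warmings within an interstadial. The maximum counting error of GICC05 accumulates at about 5% in this section (Svensson et al., 2008). We adopt $\delta=0.05$ and $\tau=1470$ years.

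With so few events we avoid the normal approximation and bound the tail probability directly. We use the Poisson model, and allow λ to take a different value in each forcing period, counted from the start of the record. Given the counts in the complete periods, the phases are independent with density $e_\kappa/2\pi$. The incomplete last period contains no onset on any admissible chronology.

For $Y=\sum\cos\psi(u_j)$ and $0\le\kappa'<\kappa$, Markov's inequality gives
$$P(Y\le Y_0\mid N)\le e^{(\kappa-\kappa')Y_0}\big(I_0(\kappa')/I_0(\kappa)\big)^N. \tag{16}$$
The left side decreases with κ. We reject κ if this tail probability is at most α for every phase and every admissible chronology. The test is valid because the true phase and chronology are among them.

Two events with measured separation $d$ contribute at most $2\cos\pi\chi$ to $Y$. Here χ is the distance from the interval $[0.95d/\tau,\,1.05d/\tau]$ to the integers. In the table, χ is rounded down and the contribution is rounded up.

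| Onset ages (yr before AD 2000) | χ | Largest contribution |
|---|---|---|
| 23020, 23340 | 0.2068 | 1.60 |
| 28900, 32500 | 0.3265 | 1.04 |
| 33740, 35480 | 0.1244 | 1.85 |
| 38220, 40160 | 0.2537 | 1.40 |
| 41460, 43340 | 0.2149 | 1.57 |
| 46860, 49280 | 0.2714 | 1.32 |
| 54220, 55000 | 0.4428 | 0.36 |
| 55800, 58040 | 0.4000 | 0.62 |
| 58280, 59080 | 0.4285 | 0.45 |
| 14692, 27780, 30840, 59440 (unpaired) | | 4.00 |

Thus $Y\le14.21$ for every phase and admissible chronology. The pairing and the choice of $\kappa'$ only bound a tail probability that is already defined, so they introduce no selection effect.

Take $\kappa'=1.7$. The values of $\ln I_0$ at 1.7, 3.4 and 4.0 are 0.6227, 1.9147 and 2.4250. The right side of (16) is then below $e^{-4.26}<0.02$ at $\kappa=3.4$, and below $e^{-6.96}<0.001$ at $\kappa=4.0$. Hence
$$r<0.836\ \text{ with 98\% confidence},\qquad r<0.864\ \text{ with 99.9\% confidence}.$$

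A Gaussian scatter $s$ about a perfect beat has $r=\exp(-\omega^2s^2/2)$. The scatter of about 125 years found by Rahmstorf (2003) for his selection of GISP2 events corresponds to $r=0.867$. For the full list of counted onsets, locking of that strength is rejected in this model however the dating errors are arranged within 5%.

## 6 Summary

We have found the best limit that transition times can place on a periodic forcing when the chronology has bounded relative error. For long records it is given by (11)–(13), in both the two-state and the Poisson model. It is reached by averaging the Rayleigh power over trial chronologies, and an explicit average comes within 2.3% of the optimum. The waiting time statistic is insensitive at this scale, while limits that undercut the scale by assuming exact dating fail.

The constant $c_*$ is characterized variationally and bracketed by (6), but we have no closed form for it. The optimality concerns the rate models and procedures that use transition times. The variability within each climate state may contain further information.

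Our limit for the Greenland record is numerically much weaker than Δ < 2.2. By (4), that figure is beyond the reach of a typical record of this size even with perfect dating. The present limit excludes a precise clock on every admissible chronology, but leaves moderate forcing open. Equation (15) shows how many events, and what dating accuracy, are needed to go further.
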